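\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Torsion in the integral Hodge filtration]
{Torsion in the integral Hodge filtration via a difference quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a crystalline $\Z_p$-representation of the Galois group of an unramified
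$p$-adic field, T.~Liu proved that the $i$-th graded piece of the integral
Hodge filtration is torsion free unless $i$ exceeds a Hodge--Tate weight by a
positive multiple of $p$. We give a short proof from Kisin's comparison
isomorphisms and the action of one Galois element. It uses no monodromy
operator, no Sen theory and no prismatic theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a perfect field $\kappa$ of characteristic $p>0$, and put
$K=W(\kappa)[\frac1p]$, $G_K=\Gal(\overline K/K)$, $\fS=W(\kappa)[\![u]\!]$ and
$E=u-p$. The Frobenius $\varphi$ of $\fS$ sends $u$ to $u^p$. Consider a
$G_K$-stable $\Z_p$-lattice $T$ in a crystalline representation, with dual
$T^\vee$. Its Hodge--Tate weights $0=r_1\le\dots\le r_d=h$ are the jumps of the
filtration on $D:=(\Bcris\otimes_{\Z_p}T^\vee)^{G_K}$. Write $\M$ for the Kisin
module of $T$, and view $\M^*:=\fS\otimes_{\varphi,\fS}\M$ inside $\M$ through
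$1\otimes\varphi$. The \emph{Nygaard filtration} is
\[
 \Fil^i\M^*:=\M^*\cap E^i\M\qquad(i\in\Z).
\]
Its image in $M:=\M^*/E\M^*$ is the \emph{integral Hodge filtration}
$\Fil^iM$, with graded pieces $\gr^iM:=\Fil^iM/\Fil^{i+1}M$. We give a short
proof of the following theorem, valid for all $p$ and $h$.

\begin{theorem}[{Liu, \cite[Thm.~1.1]{Liu24}}]\label{thm-main}
If $\gr^iM$ has nonzero $p$-torsion, then $i\le h$ and $i=r_j+mp$ for some $j$
and some integer $m>0$.
\end{theorem}

Torsion in $\gr^iM$ is what prevents $\M^*$ from having a basis adapted to the
Nygaard filtration. For $h\le p$ the theorem recovers the adapted bases of Gee,
Liu and Savitt \cite{GLS}; see \cite[\S1]{Liu24}.

Liu was prompted by a theorem of Gee and Kisin on $\M/p\M$, now part of
\cite{BGK}. His proof bounds the denominators of the monodromy operator $\nabla$
by expanding the logarithm of a Galois element $\tau$, which requires an
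estimate for every power $(\tau-1)^n$. It then builds bases of the $\Fil^i\M^*$
by induction. The later proofs replace this induction by a short argument with
an integral Sen operator on $\M/E\M$, so their work lies in producing that
operator. Gao and Liu \cite{GL} obtain it from Kisin's operator $N_\nabla$, using
Sen theory over the Kummer tower and, again, estimates for $\log\tau$. Pham
\cite{Pham} obtains it from the classification of crystalline lattices by
prismatic $F$-crystals and $F$-gauges \cite{BS,Bha} and a presentation of the
Hodge--Tate locus in the Nygaard stack. The $F$-gauge method of Gee and Kisin
also yields the theorem (see \cite[\S1]{Liu24}). These works prove further
results, such as bounds for the torsion, which we do not treat.

Our proof constructs neither $\nabla$ nor the Sen operator. We use only the
difference quotient
\[
 \Delta=\frac{\tau-1}{\tau(u)-u}.
\]
The \'etale and crystalline comparisons place the matrix of $\Delta$ on $\M^*$
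in two rings whose intersection is $A_{\mathrm{inf}}$
(\S\ref{subsec-range}). This replaces all the estimates. Composing $\Delta$ with
an arbitrary $\fS$-linear retraction $A_{\mathrm{inf}}\to\fS$ gives an operator
$\partial$ on $\M^*$ itself (\S\ref{subsec-partial}). It is not canonical and
need not be a connection, but it satisfies $\partial E-E\partial=1$ on the
graded module of $\M^*$ modulo $p$. The theorem follows by applying $\partial$ to
one relation $E^ky=0$ (\S\ref{subsec-proof}).

Several ingredients have precedents. The divisibility of $(\tau-1)\M$ expressed
by Lemma~\ref{lem-range} is known, see \cite[\S5]{GLS} and
\cite[Prop.~7.1.10]{Gao}. Intersecting period rings is also the device of
\cite{GLS} and \cite{Liu24}. We include a complete proof, in which $\nabla$ does
not appear. Up to a unit, $E\Delta$ is the operator $\delta_\tau$ used for the
mod $p$ results of \cite{GL}, where an observation of Min and Wang relates it to
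the Sen operator. Graded modules over the Weyl algebra appear in
\cite[\S6.5.4]{Bha}, in the work of Gee and Kisin, and in \cite{Pham}, and our
last step is a form of the computation behind Cartier descent. The contribution
of this note is the direct passage from Kisin's theorem to the Weyl relation.

\section{Construction of an operator on $\M^*$}

\subsection{Preliminaries on period rings and Kisin modules}
Let $R=\mathcal O_{\mathbb C_p}^\flat$, where $\mathbb C_p$ is the completion of
$\overline K$. Choose $p^\flat=(p,p^{1/p},\dots)\in R$, and normalize the
valuation $v$ of the valuation ring $R$ by $v(p^\flat)=1$. Put
$A=A_{\mathrm{inf}}=W(R)$ and embed $\fS$ in $A$ by $u\mapsto[p^\flat]$. As
$p^{1/p}\notin K$, we can fix $\tau\in G_K$ with $\tau(p^{1/p})\ne p^{1/p}$. Then
$\tau(p^\flat)=\epsilon p^\flat$, where $\epsilon=(1,\zeta_p,\dots)$ and
$\zeta_p\neq1$. Setting $\mu=[\epsilon]-1$, we have
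\[
 \tau(E)-E=\tau(u)-u=u\mu .
\]

We use the following standard facts \cite{Fon}. The ring $\Acris$ is the
$p$-adic completion of $A[E^n/n!:n\ge1]$, and
$A\subset\Bcris^+=\Acris[\frac1p]\subset\BdR^+$. In the discrete valuation ring
$\BdR^+$, the element $u$ is a unit and both $E$ and $\mu$ are uniformizers. Also
$A\cap E^n\BdR^+=E^nA$ for $n\ge0$, and $v(\epsilon-1)=\frac p{p-1}$. It follows
that $\mu=Ew$, where $w\in A$ is a unit of $\BdR^+$ whose image in $R=A/pA$ has
valuation $\frac1{p-1}$.

Let $S=\fS[\![E^p/p]\!]$ be the ring of series $\sum a_nu^n\in K[\![u]\!]$ with
$v_p(a_n)\ge-n/p$. These series converge in $\Acris$, because $u^n/n!\in\Acris$
and $a_nn!$ tends to $0$ in $W(\kappa)$.

The only other result we quote is the basic description of $\M$.

\begin{theorem}[Kisin]\label{thm-Kisin}
The $\fS$-modules $\M^*\subset\M$ are free of rank $d$. The identification
$T=\Hom_{\fS,\varphi}(\M,A)$ embeds $\M$ in $A\otimes_{\Z_p}T^\vee$, and the
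following hold, all spans being taken in $\BdR\otimes_{\Z_p}T^\vee$.
\begin{enumerate}
 \item $E^h\M\subset\M^*$, and $(\gr^iM)[\frac1p]\simeq\gr^iD$ for all $i$.
 \item $A[\frac1w]\,\M=A[\frac1w]\otimes_{\Z_p}T^\vee$.
 \item $S[\frac1p]\,\M^*=S[\frac1p]\,D$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Lem.~1.2.2, Prop.~1.2.8]{Kis}. Part (2) holds for every finite
free Kisin module of finite height by \cite[Thm.~3.2.2]{Liu07}. It is also
\cite[Lem.~4.26]{BMS} untwisted by $\varphi$, since $wA=\varphi^{-1}(\mu)A$. Part
(3) is the rational comparison through which $\M$ is attached to $T$; see
\cite[Lem.~1.2.6 and proof of Prop.~2.1.5]{Kis}. We do not assume that $G_K$
preserves $A\M$.

By (1) and (2), an $\fS$-basis of $\M$ or of $\M^*$ is a $\BdR$-basis of
$\BdR\otimes_{\Z_p}T^\vee$. In particular $A\M=A\otimes_\fS\M$.

\subsection{The range of $\Delta$}\label{subsec-range}
Define $\Delta=(u\mu)^{-1}(\tau-1)$ on $\BdR$, and also on
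$\BdR\otimes_{\Z_p}T^\vee$ with the diagonal action of $\tau$. It kills $D$ and
satisfies
\begin{equation}\label{eq-Leibniz}
 \Delta(E)=1,\qquad
 \Delta(fx)=\Delta(f)x+\tau(f)\Delta(x)\quad(f\in\BdR).
\end{equation}

\begin{lemma}\label{lem-intersection}
$A[\frac1{u\mu}]\cap\Bcris^+=A$.
\end{lemma}

\begin{proof}
Since $u\mu=uEw$, we can remove one factor of the denominator at a time. So let
$f\in\{u,E,w\}$ and $b\in\Bcris^+$ with $fb\in A$. We must show that $b\in A$.

The image $\bar f$ of $f$ in the domain $R$ is nonzero, so $fA\cap p^nA=p^nfA$
for all $n$. Hence $A/fA$ is $p$-torsion free and $p$-adically complete. As
$v(\bar f)\le1=v(\bar E)$, the image of $E$ in $A/fA$ is divisible by $p$, so
the image of $E^n$ is divisible by $n!$. The projection $A\to A/fA$ therefore
extends to $\Acris$, and then to a ring map $\Bcris^+\to(A/fA)[\frac1p]$. This map
kills $fb$. Thus $fb\in fA$, that is, $b\in A$.
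\end{proof}

\begin{lemma}\label{lem-range}
$\Delta(\Fil^i\M^*)\subset A\M^*\cap E^{i-1}A\M$ for all $i$.
\end{lemma}

\begin{proof}
Let $x\in\Fil^i\M^*$. By Theorem~\ref{thm-Kisin}(1) and (2) we have
$\tau(x)-x\in A\otimes T^\vee\subset A[\frac1\mu]\M^*$. So
\[
 \Delta(x)\in A[\tfrac1{u\mu}]\,\M^*.
\]
By Theorem~\ref{thm-Kisin}(3) we can write $x=\sum_kf_kd_k$ with
$f_k\in S[\frac1p]$ and $d_k\in D$. For $f=\sum a_nu^n\in S[\frac1p]$, the series
\[
 \Delta(f)=\sum_{n\ge1}a_n\bigl(1+[\epsilon]+\dots+[\epsilon]^{n-1}\bigr)u^{n-1}
\]
converges in $\Bcris^+$, since $a_n(n-1)!\to0$. So
\[
 \Delta(x)=\sum_k\Delta(f_k)d_k\in\Bcris^+D=\Bcris^+\M^*.
\]
Applying Lemma~\ref{lem-intersection} to the coordinates of $\Delta(x)$ in a
basis of $\M^*$, we get $\Delta(x)\in A\M^*$.

Finally, $x$ lies in $E^i\BdR^+\M=E^i\BdR^+\otimes T^\vee$, which is stable under
$\tau$, and $u\mu$ is a uniformizer of $\BdR^+$. Hence
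$\Delta(x)\in A\M\cap E^{i-1}\BdR^+\M\subset E^{i-1}A\M$.
\end{proof}

\subsection{Construction of $\partial$}\label{subsec-partial}
To return from $A$ to $\fS$ we use a well-known splitting.

\begin{lemma}\label{lem-retraction}
There is an $\fS$-linear map $\rho:A\to\fS$ with $\rho(1)=1$.
\end{lemma}

\begin{proof}
Put $\m=(p,u)\subset\fS$. Choose a family $(a_\lambda)$ in $A$ which contains $1$
and lifts a $\kappa$-basis of $A/\m A$. As $p,u$ is a regular sequence in both
$\fS$ and $A$, the resulting map $\bigoplus_\lambda\fS\to A$ is bijective on
$\m$-adic graded pieces. So $(a_\lambda)$ is a basis of $A/\m^nA$ over $\fS/\m^n$
for every $n$. The coordinate at $1$ gives compatible maps $A\to\fS/\m^n$, and we
take $\rho$ to be their limit.
\end{proof}

\begin{proposition}\label{prop-partial}
There is an additive map $\partial:\M^*\to\M^*$ such that, for all $i$ and all
$x\in\Fil^i\M^*$,
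\[
 \partial(x)\in\Fil^{i-1}\M^*
 \qquad\text{and}\qquad
 \partial(Ex)\equiv x+E\,\partial(x)\pmod{u\Fil^i\M^*}.
\]
\end{proposition}

\begin{proof}
Write $\rho$ also for $\rho\otimes1:A\M=A\otimes_\fS\M\to\M$. This map is
$\fS$-linear and is the identity on $\M$. It sends $A\mathfrak N$ into
$\mathfrak N$ for every submodule $\mathfrak N\subset\M$. By
Lemma~\ref{lem-range}, it follows that
\[
 \rho\bigl(a\Delta(x)\bigr)\in\M^*\cap E^{i-1}\M=\Fil^{i-1}\M^*
 \qquad\text{for all }a\in A.
\]
Set $\partial=\rho\circ\Delta$. The case $a=1$ is the first assertion. Since
$\tau(E)=E+uEw$, formula \eqref{eq-Leibniz} gives
\[
 \partial(Ex)=x+E\,\partial(x)+uE\,\rho\bigl(w\Delta(x)\bigr).
\]
By the case $a=w$, the last term lies in $uE\Fil^{i-1}\M^*\subset u\Fil^i\M^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-proof}
For $i>h$ we have $\Fil^i\M^*\subset E^i\M\subset E\M^*$, so $\gr^iM=0$. This
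gives the bound $i\le h$.

Put $G^i=\Fil^i\M^*/\Fil^{i+1}\M^*$. This module vanishes for $i<0$, and it is
$p$-torsion free because it embeds in $E^i\M/E^{i+1}\M$. Multiplication by $E$
induces maps $X:G^{i-1}\to G^i$. From
$\Fil^i\M^*\cap E\M^*=E\Fil^{i-1}\M^*$ we get
\begin{equation}\label{eq-coker}
 \gr^iM=G^i/XG^{i-1}.
\end{equation}
Let $N^i=G^i/pG^i$, and note that $u\Fil^i\M^*\subset p\Fil^i\M^*+\Fil^{i+1}\M^*$.
So Proposition~\ref{prop-partial} gives maps $\partial:N^i\to N^{i-1}$ with
$\partial X-X\partial=1$. Consequently
\begin{equation}\label{eq-Weyl}
 \partial X^k=kX^{k-1}+X^k\partial\qquad(k\ge1).
\end{equation}

We argue by induction on $i$, there being nothing to prove for $i<0$. Suppose
that $z\in G^i$ maps to an element of order $p$ in $\gr^iM$. Then $pz=Xx$ for some
$x\in G^{i-1}$. The class $\bar x\in N^{i-1}$ satisfies $X\bar x=0$. It is nonzero,
since $x=px'$ would give $z=Xx'$. Write
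\[
 \bar x=X^{k-1}y,\qquad y\in N^{i-k},
\]
with $k\ge1$ as large as possible. This can be done because $N^n=0$ for $n<0$.
Applying \eqref{eq-Weyl} to the relation $X^ky=0$, we find
\[
 k\bar x=-X^k\partial(y).
\]
If $k$ were prime to $p$, this would contradict its maximality. Hence $p\mid k$.

Maximality also shows that $y\notin XN^{i-k-1}$, so $\gr^{i-k}M\ne0$ by
\eqref{eq-coker}. If $\gr^{i-k}M$ has positive rank, then $i-k=r_j$ for some $j$
by Theorem~\ref{thm-Kisin}(1). Otherwise it is a nonzero torsion module, and by
induction $i-k=r_j+m'p$ with $m'>0$. In both cases $i-r_j$ is a positive multiple
of $p$. \qed

\begin{remark}
The two inclusions that are intersected in Lemma~\ref{lem-range} express the two
hypotheses on $T$. The first says that $\tau$ preserves the lattice, and the
second that the representation is crystalline. Since $K$ is unramified we have
$\Delta(E)=1$, and this is the constant in the relation $\partial X-X\partial=1$.
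We never need the Kummer and cyclotomic towers to be disjoint, so $p=2$ requires
no separate treatment.
\end{remark}

\begin{thebibliography}{BMS18}

\bibitem[Bha22]{Bha}
B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem[BGK26]{BGK}
B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois
representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BMS18]{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem[BS23]{BS}
B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois
representations}, Camb. J. Math. \textbf{11} (2023), 507--562.

\bibitem[Fon94]{Fon}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques},
Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Gao23]{Gao}
H.~Gao, \emph{Breuil--Kisin modules and integral $p$-adic Hodge theory},
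J. Eur. Math. Soc. \textbf{25} (2023), 3979--4032.

\bibitem[GL24]{GL}
H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and applications},
arXiv:2411.11084.

\bibitem[GLS14]{GLS}
T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for
unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem[Kis06]{Kis}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry
and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Liu07]{Liu07}
T.~Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of
Fontaine}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 633--674.

\bibitem[Liu24]{Liu24}
T.~Liu, \emph{Torsion graded pieces of Nygaard filtration for crystalline
representation}, arXiv:2408.13422.

\bibitem[Pha24]{Pham}
D.~Pham, \emph{Prismatic $F$-gauges and a result of T.~Liu}, arXiv:2411.04069.

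\end{thebibliography}

\end{document}
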